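\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Lattice points in $\ell^p$ balls]{Lattice points in $\ell^p$ balls: secondary terms in many dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an asymptotic formula for the lattice point discrepancy of the $d$-dimensional $\ell^p$ ball, and hence its exact order, for every real $p>1$ with $p\ne 2$ as soon as $d\ge \frac4{27}(p+4)^3$. For large $p$ we do the same when $6\le d\le (\frac32\sqrt3-o(1))p^{3/2}$, extending the range $d\le p-1$ of Randol and Kr\"atzel.
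\end{abstract}
\maketitle

\section{Introduction}
When $p>1$, let $N(R)$ be the number of points $\mathbf x\in\Z^d$ with $|x_1|^p+\ldots+|x_d|^p\le R^p$, and write
\[
\Delta(R)=N(R)-V_dR^d,\qquad\text{where}\qquad V_d=\frac{(2\Gamma(1+1/p))^d}{\Gamma(1+d/p)}.
\]
The lattice point problem for this body, often called a supersphere, asks for the true order of $\Delta(R)$ as $R\to\infty$. For $p=2$ and $d\ge5$ it is classical that the answer is $R^{d-2}$ (see \cite[\S2]{IKKN}). For larger $p$ the curvature of the boundary vanishes on the coordinate hyperplanes, and the answer changes. Randol \cite{Ran} proved that when $p$ is an even integer and $d\le p-1$, one has
\begin{equation}\label{1.1}
\Delta(R)\ll R^{(d-1)(1-1/p)},
\end{equation}
and that this bound is best possible. For $d>p-1$ he obtained $\Delta(R)\ll R^{d-2+2/(d+1)}$. Kr\"atzel \cite{Kra73} included odd $p$, and isolated a second main term of the size (\ref{1.1}) arising from the boundary points on the axes. Refinements and generalisations may be found in \cite{Guo,Kra88,Kra99}. This second main term exceeds $R^{d-2}$ only when $d<p+1$, so beyond that point no estimate which is also valid for the Euclidean ball can detect it. At the other extreme, for integral $p$ and large $d$, the circle method shows that the true order is $R^{d-p}$. Results of this type are due to Hoeppner and Kr\"atzel \cite{HK}, Bentkus and G\"otze \cite{BG}, and M\"uller \cite{Mul}, the last of whom requires $d$ to be at least of order $p^3\log p$. When $p$ is not an integer, we know of no determination of the order of $\Delta(R)$ in large dimensions.

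We settle the last problem, and we widen both of the known ranges. Throughout we suppose that $d\ge6$. Our hypotheses involve the exponent
\begin{equation}\label{1.2}
\Lambda(d)=\min_{\substack{r\ge1\\ r(r+1)\le d}}\Lambda_r(d),\qquad\text{where}\qquad
\Lambda_r(d)=r+\frac{d-r(r+1)}{(r+1)(r+2)},
\end{equation}
the minimum being taken over integers $r$. We check in Lemma \ref{lemma2.1} that $\Lambda(d)=(27d/4)^{1/3}+O(1)$. For $\mu>0$, define
\begin{equation}\label{1.3}
\psi_\mu(Y)=2\Gamma(1+\mu)\sum_{h=1}^\infty(2\pi h)^{-1-\mu}\cos\bigl(2\pi hY-\tfrac12\pi(1+\mu)\bigr).
\end{equation}
This function is continuous and periodic, and it takes both signs.

\begin{theorem}\label{theorem1.1}
Put $\lambda=(d-1)/p$ and $\kappa=(d-1)(1-1/p)$, and suppose that $\Lambda(d)>1+\lambda$. Then
\[
\Delta(R)=2dp^\lambda V_{d-1}\psi_\lambda(R)R^\kappa+O\bigl(R^{\kappa-1/p+\eps}+R^{d-\Lambda(d)+\eps}\bigr).
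\]
In particular, one has $\Delta(R)=O(R^\kappa)$ and $\Delta(R)=\Omega_\pm(R^\kappa)$.
\end{theorem}

Here $p$ need not be an integer. When $p$ is large, the hypothesis holds for
\begin{equation}\label{1.4}
6\le d\le \tfrac32\sqrt3\,p^{3/2}-7p.
\end{equation}
In dimensions $10$, $100$ and $1000$ it holds for $p\ge7$, $p\ge18$ and $p\ge65$ respectively, where Randol's condition reads $p\ge11$, $p\ge101$ and $p\ge1001$.

In larger dimensions the lack of smoothness of $|x|^p$ at $x=0$ matters more than the flat points, and it produces a sequence of non-oscillating terms. Define $b_{l,m}$ for non-negative integers $l$ and $m$ by the formal identity
\[
\Bigl(2\sum_{j=1}^\infty\zeta(-jp)\frac{(-z)^j}{j!}\Bigr)^l=\sum_{m=0}^\infty b_{l,m}z^m.
\]
Put $L=\min\{\Lambda(d),d/p\}$, and write
\begin{equation}\label{1.5}
\cP(R)=\sum_{\substack{l,m\ge0\\ l+mp<L}}\binom dl\frac{(2\Gamma(1+1/p))^{d-l}}{\Gamma(1-m+(d-l)/p)}\,b_{l,m}R^{d-l-mp}.
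\end{equation}
The term with $l=m=0$ is $V_dR^d$, and every other non-zero term has $1\le l\le m$.

\begin{theorem}\label{theorem1.2}
Suppose either that $p$ is not an integer, or that $p\ge\Lambda(d)+1$. Then
\begin{equation}\label{1.6}
N(R)=\cP(R)+O(R^{d-L+\eps}).
\end{equation}
In particular, when $p$ is not an integer and $\Lambda(d)>p+1$, there is a positive number $\eta$ such that
\begin{equation}\label{1.7}
\Delta(R)=-\frac{2d(d-1)}p\,\zeta(-p)V_{d-1}R^{d-1-p}+O(R^{d-1-p-\eta}).
\end{equation}
\end{theorem}

The condition $\Lambda(d)>p+1$ holds for $d\ge\frac4{27}(p+4)^3$, and when $p=\frac32$ it holds for $d\ge13$. Since $\zeta(-p)\ne0$, the formula (\ref{1.7}) gives the exact order of $\Delta(R)$. It also shows that $\Delta(R)$ has the sign of $\sin(\pi p/2)$ for all large $R$, whereas the discrepancy of the Euclidean ball changes sign infinitely often. For fixed non-integral $p$, the number of terms in (\ref{1.6}) tends to infinity with $d$.

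When $p$ is an integer, the sum $|x_1|^p+\ldots+|x_d|^p$ takes only integral values, and a larger term of arithmetic origin appears. For $k\ge3$, put $S(q,a)=\sum_{n=1}^qe(an^k/q)$ and
\begin{equation}\label{1.8}
\Xi(x)=\tfrac12-\{x\}+\sum_{q=2}^\infty\sum_{\substack{a=1\\(a,q)=1}}^q\bigl(q^{-1}S(q,a)\bigr)^d\,\frac{e(-a\lfloor x\rfloor/q)}{1-e(a/q)}.
\end{equation}

\begin{theorem}\label{theorem1.3}
Suppose that $p=k$ is an integer with $k\ge3$, and that $\Lambda(d)>k$. Then the series (\ref{1.8}) converges absolutely and uniformly, and
\[
\Delta(R)=\frac dk\,V_d\,\Xi(R^k)R^{d-k}+o(R^{d-k}).
\]
In particular, one has $\Delta(R)=O(R^{d-k})$ and $\Delta(R)=\Omega_\pm(R^{d-k})$.
\end{theorem}

The hypothesis here is satisfied for $d\ge\frac4{27}(k+3)^3$.

For large $p$, these theorems leave open the order of $\Delta(R)$ when $d$ lies between about $\frac32\sqrt3\,p^{3/2}$ and $\frac4{27}p^3$. There we have only (\ref{1.6}), although one expects the largest of the applicable secondary terms to dominate. Our last result shows that this gap cannot be narrowed appreciably without a new bound for individual exponential sums.

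\begin{theorem}\label{theorem1.4}
Suppose that $p\le2d$, that $0<\omega\le d$, and that $\Delta(R)\ll R^{d-\omega}$ for $R\ge1$. Put $\tau=\frac23\omega$ and $B=4\omega^3/(27d)$. Then
\[
\sum_{n\in\Z}\exp\bigl(-(1+iR^\tau)|n/R|^p\bigr)\ll R^{1-B/\tau^2}.
\]
\end{theorem}

When $\tau$ is large, the best estimate of this shape that we know is that of Heath-Brown \cite[Theorem 3 and the subsequent remarks]{HB}, which gives $B=1-o(1)$. The value $B=1$ corresponds to $\omega=(27d/4)^{1/3}$. Thus an improvement in either of the constants $\frac32\sqrt3$ and $\frac4{27}$ would improve Heath-Brown's estimate for these sums. The constant $(27/4)^{1/3}=1.889\ldots$ arises in a similar way in the work of Bellotti and Yang \cite{BY} on the generalised divisor problem.

Our argument expresses a smoothed form of $N(R)$ as an integral involving the $d$th power of a generating function in one variable. We expand this power binomially about its continuous approximation, and identify the first few terms with weighted sums in few variables. This technique is used by Vaughan and Wooley \cite{VW} in Waring's problem, and their second order asymptotic formula is also needed for Theorem \ref{theorem1.3}. The remaining terms are controlled by Heath-Brown's derivative test \cite{HB}, together with a form of Hua's lemma for real exponents obtained from decoupling \cite{BDG,GLYZ} by an argument of Bourgain \cite[Theorem 10]{Bou}.

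We set up the smoothing in \S2. The mean value estimate responsible for $\Lambda(d)$ is proved in \S3 and transferred to the generating function in \S4. Large dimensions are treated in \S\S5 and 6, where we prove Theorems \ref{theorem1.2} and \ref{theorem1.3}. Theorem \ref{theorem1.1} occupies \S\S7 and 8, and Theorem \ref{theorem1.4} is proved in \S9.

The parameter $R$ is large. Implicit constants may depend on $p$, $d$, $\eps$ and the fixed auxiliary data $\phi$, $\delta$, $r$ and $J$ introduced below. Statements involving $\eps$ are asserted for every $\eps>0$. We write $e(y)=e^{2\pi iy}$ and $y_+=\max\{y,0\}$, we let $\|y\|$ be the distance from $y$ to $\Z$, and we abbreviate $\Lambda(d)$ to $\Lambda$.

\section{Preliminary smoothing}
We begin with the properties of the exponent (\ref{1.2}) that we require.

\begin{lemma}\label{lemma2.1}
One has $\frac53\le\Lambda\le\min\{\sqrt d,\frac16(d+4)\}$ and $\Lambda>(27d/4)^{1/3}-3$. When $d$ is large, one has also $\Lambda\le(27d/4)^{1/3}$.
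\end{lemma}

\begin{proof}
We have $\Lambda_1(d)=\frac16(d+4)\ge\frac53$, and $\Lambda_r(d)\ge r$ when $r(r+1)\le d$. If $r$ is the largest integer with $r(r+1)\le d$, then $r\le\sqrt d<r+2$. Hence $d-r^2\le(\sqrt d-r)(2r+2)$, and so $\Lambda_r(d)\le\sqrt d$. Finally, for every $r\ge1$ one has
\[
r-1+d/(r+2)^2<\Lambda_r(d)\le r+d/(r+1)^2.
\]
The minimum of $y+d/y^2$ for $y>0$ is $(27d/4)^{1/3}$, attained at $y=(2d)^{1/3}$. This gives the remaining lower bound, and the choice $r=\lfloor(2d)^{1/3}\rfloor$ gives the upper bound.
\end{proof}

The lemma shows that $\Lambda>y$ whenever $d\ge\frac4{27}(y+3)^3$. It also accounts for (\ref{1.4}). Indeed, the function $(27d/4)^{1/3}-4-d/p$ is concave in $d$, and for large $p$ it is positive both at $d=10$ and at the upper limit in (\ref{1.4}). For $d<10$ it suffices that $\Lambda\ge\frac53$.

When $F$ is a function of a real variable, write
\[
\cD_xF(x)=\sum_{n\in\Z}F(n)-\int_\R F(x)\dd x.
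\]
For real $t$ we put $w=1+it$ and $z=wR^{-p}$, and define
\[
\theta(t)=\sum_{n\in\Z}e^{-z|n|^p},\qquad v(t)=\int_\R e^{-z|x|^p}\dd x=2\Gamma(1+1/p)z^{-1/p},
\]
and $E(t)=\theta(t)-v(t)$. All three functions are $O(R)$, and $|v(t)|\asymp R|w|^{-1/p}$.

Fix a smooth non-negative function $\phi$, supported in $[-1,1]$, with integral $1$. Let $T\ge2$, and when $M$ is a function of $Y\ge0$, write
\[
\langle M\rangle=\int_\R M\bigl(R(1+u/T)^{1/p}\bigr)\phi(u)\dd u.
\]
Since $N$ is non-decreasing, one has
\begin{equation}\label{2.1}
\begin{aligned}
N(R)&\le\langle N\rangle\quad\text{when $\phi$ is supported in $[0,1]$},\\
N(R)&\ge\langle N\rangle\quad\text{when $\phi$ is supported in $[-1,0]$}.
\end{aligned}
\end{equation}
We say that $T$ is \emph{permissible} when $2\le T\le R^d$, and either $p$ is not an integer, or else $p\ge3$ and $T\le R^{p-1}$. Finally, put
\[
K(t)=\frac{e^w}w\int_\R\phi(u)e^{wu/T}\dd u\qquad\text{and}\qquad I[F]=\frac1{2\pi}\int_\R F(t)K(t)\dd t.
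\]
Repeated integration by parts gives
\begin{equation}\label{2.2}
K(t)\ll|w|^{-1}(1+|t|/T)^{-d-1}.
\end{equation}

\begin{lemma}\label{lemma2.2}
One has $I[\theta^d]=\langle N\rangle$, and for $\gamma>0$ one has $I[z^{-\gamma}]=\langle Y^{p\gamma}\rangle/\Gamma(1+\gamma)$. Moreover, when $0\le l<d$, one has $I[v^{d-l}E^l]=\langle D_l\rangle$, where
\begin{equation}\label{2.3}
D_l(Y)=V_{d-l}\,\cD_{x_1}\cdots\cD_{x_l}\bigl(Y^p-|x_1|^p-\ldots-|x_l|^p\bigr)_+^{(d-l)/p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\ge0$. The function $y\mapsto e^{-y}\int_{y+u/T\ge\xi}\phi(u)\dd u$ lies in the Schwartz class, and its integral against $e^{-ity}$ is $e^{-w\xi}e^{-w}K(t)$. Fourier inversion at $y=1$ shows that
\begin{equation}\label{2.4}
I[e^{-w\xi}]=\int_{1+u/T\ge\xi}\phi(u)\dd u.
\end{equation}
On integrating against $\xi^{\gamma-1}/\Gamma(\gamma)$, we obtain the formula for $I[z^{-\gamma}]$. Next take $\xi=R^{-p}(|x_1|^p+\ldots+|x_d|^p)$ in (\ref{2.4}). Summation over $\mathbf x\in\Z^d$ gives the first assertion. For the last, integrate over $x_{l+1},\ldots,x_d$ and apply $\cD$ in each of the other variables. The interchanges are justified by absolute convergence, since $|e^{-w\xi}|=e^{-\xi}$ and $K$ is integrable.
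\end{proof}

\section{An auxiliary mean value}
Let $X\ge1$, and let $b$ be a monotonic function on $[X,2X]$ with $0\le b\le1$. Define
\begin{equation}\label{3.1}
g(\beta)=\sum_{X<n\le2X}b(n)e\bigl(\beta(n/X)^p\bigr)\quad\text{and}\quad M_s(U)=\frac1U\int_U^{2U}|g(\beta)|^s\dd\beta .
\end{equation}
We put $c=2^{-p-1}/p$. The estimates of this section are uniform in $b$.

We need the following consequence of the decoupling theorem of Bourgain, Demeter and Guth \cite{BDG}. Let $\boldsymbol\gamma:[1,2]\to\R^r$ be a fixed smooth curve for which $\det(\boldsymbol\gamma',\ldots,\boldsymbol\gamma^{(r)})$ has no zero. Then for every cube $\mathcal C\subset\R^r$ of side $X^r$, one has
\begin{equation}\label{3.2}
\frac1{|\mathcal C|}\int_{\mathcal C}\Bigl|\sum_{X<n\le2X}e\bigl(\mathbf y\cdot\boldsymbol\gamma(n/X)\bigr)\Bigr|^{r(r+1)}\dd\mathbf y\ll X^{r(r+1)/2+\eps}.
\end{equation}
This is \cite[Theorem 1.2 and Corollary 3.7]{GLYZ}, applied with intervals of length comparable to $1/X$, each of which contains $O(1)$ of the points $n/X$.

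\begin{lemma}\label{lemma3.1}
Suppose that $r$ is a positive integer, that $p\notin\{1,\ldots,r-1\}$, and that $U\ge cX^r$. Then $M_{r(r+1)}(U)\ll X^{r^2+\eps}$.
\end{lemma}

\begin{proof}
Put $s=\frac12r(r+1)$, and let $\mathcal N$ be the number of integral solutions of
\[
\Bigl|\sum_{i=1}^s\bigl((n_i/X)^p-(n_{s+i}/X)^p\bigr)\Bigr|\le X^{-r}
\]
with $X<n_i\le2X$. The kernel $\mathcal K(\beta)=(\sin\pi\beta)^2/(\pi\beta)^2$ has Fourier transform $(1-|\xi|)_+$. Thus, on writing $U'=4U/c$, so that $U'\ge X^r$, we have
\[
M_{2s}(U)\ll\frac1{U'}\int_\R\mathcal K(\beta/U')|g(\beta)|^{2s}\dd\beta\le\mathcal N.
\]
We classify the solutions according to the values $h_j=\sum_{i=1}^s(n_i^j-n_{s+i}^j)$ for $1\le j<r$. There are $O(X^{r(r-1)/2})$ possible vectors $\mathbf h$. Write
\[
G(\boldsymbol\alpha,\beta)=\sum_{X<n\le2X}e\bigl(\alpha_1n+\ldots+\alpha_{r-1}n^{r-1}+\beta(n/X)^p\bigr).
\]
Then the number of solutions belonging to a given $\mathbf h$ is at most
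\[
4X^{-r}\int_\R\mathcal K(2\beta X^{-r})\int_{[0,1]^{r-1}}|G(\boldsymbol\alpha,\beta)|^{2s}e(-\boldsymbol\alpha\cdot\mathbf h)\dd\boldsymbol\alpha\dd\beta.
\]
By the triangle inequality and the decay of $\mathcal K$, it follows that
\[
\mathcal N\ll X^{r(r-1)/2}\sup_{\beta_0\in\R}X^{-r}\int_{\beta_0}^{\beta_0+X^r}\int_{[0,1]^{r-1}}|G(\boldsymbol\alpha,\beta)|^{2s}\dd\boldsymbol\alpha\dd\beta.
\]
Substitute $y_j=\alpha_jX^j$ for $j<r$, and $y_r=\beta$. For $j<r$ the integrand has period $X^j\le X^r$ in $y_j$. Hence the mean value here is at most a constant multiple of the left hand side of (\ref{3.2}), with $\boldsymbol\gamma(\xi)=(\xi,\ldots,\xi^{r-1},\xi^p)$. The determinant attached to this curve is a non-zero constant multiple of $p(p-1)\cdots(p-r+1)\xi^{p-r}$. We may therefore apply (\ref{3.2}), and we obtain $\mathcal N\ll X^{r^2+\eps}$.
\end{proof}

Next we recall the derivative tests. Suppose that $f$ is real and smooth, and that $|f^{(m)}|\asymp\rho$ on an interval $\mathcal I$ of length at most $X$. Then
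\begin{equation}\label{3.3}
\sum_{n\in\mathcal I}e(f(n))\ll
\begin{cases}
X\rho^{1/2}+\rho^{-1/2},&\text{when $m=2$,}\\
X\rho^{1/6}+X^{1/2}\rho^{-1/6},&\text{when $m=3$,}\\
X^{1+\eps}(\rho^\sigma+X^{-\sigma}+X^{-2\sigma}\rho^{-2\sigma/m}),&\text{when $m\ge4$,}
\end{cases}
\end{equation}
where $\sigma=1/(m(m-1))$. The first two bounds are van der Corput's \cite[Theorems 5.9 and 5.11]{Tit}, and the third is \cite[Theorem 1]{HB}. By partial summation, they remain valid when the weight $b(n)$ is inserted.

\begin{lemma}\label{lemma3.2}
Suppose that $r$ is a positive integer, that $p\notin\{1,\ldots,r+1\}$, and that $Q\ge1$. Then whenever $cX^r\le\beta\le2QX^{r+1}$, one has
\[
g(\beta)\ll QX^{1-1/((r+1)(r+2))+\eps}.
\]
\end{lemma}

\begin{proof}
We apply (\ref{3.3}) with $m=r+2$ and $\rho=\beta X^{-m}$, so that $X^{-2}\ll\rho\ll Q/X$. When $m=3$, both terms are $O(QX^{5/6})$. When $m\ge4$, we have $\rho^\sigma\ll QX^{-\sigma}$ and $X^{-2\sigma}\rho^{-2\sigma/m}\ll X^{-2\sigma+4\sigma/m}\le X^{-\sigma}$.
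\end{proof}

Together these lemmata give a saving which does not depend on the size of $U$.

\begin{lemma}\label{lemma3.3}
Suppose that $U\ge cX$ and $Q\ge1$. When $p$ is an integer, suppose also that $p\ge3$ and $U\le QX^{p-1}$. Then $M_d(U)\ll Q^dX^{d-\Lambda+\eps}$.
\end{lemma}

\begin{proof}
Let $r$ be the largest integer such that $r(r+1)\le d$ and $cX^r\le U$, and such that $r\le p-2$ if $p$ is an integer. Our hypotheses ensure that $r\ge1$. If $U\le QX^{r+1}$, then Lemmata \ref{lemma3.1} and \ref{lemma3.2} give
\[
M_d(U)\le M_{r(r+1)}(U)\sup_{U\le\beta\le2U}|g(\beta)|^{d-r(r+1)}\ll Q^dX^{d-\Lambda_r(d)+\eps}.
\]
Suppose instead that $U>QX^{r+1}$. If $p$ is an integer, this forces $r+1\le p-2$. Thus in every case the maximality of $r$ implies that $d<(r+1)(r+2)$, and Lemma \ref{lemma3.1} applies with $r+1$ as well as with $r$. Put $\vartheta=(d-r(r+1))/(2r+2)$. By H\"older's inequality,
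\[
M_d(U)\le M_{r(r+1)}(U)^{1-\vartheta}M_{(r+1)(r+2)}(U)^\vartheta\ll X^{d-r-\vartheta+\eps}.
\]
Since $r+\vartheta\ge\Lambda_r(d)\ge\Lambda$, the lemma follows.
\end{proof}

\section{The generating function approximated}
The behaviour of $E(t)$ changes when $|t|$ is about $R$. Below this point it has an asymptotic expansion, which we obtain by the classical Mellin transform argument. Write
\[
P_J(z)=2\sum_{j=1}^J\zeta(-jp)\frac{(-z)^j}{j!}.
\]

\begin{lemma}\label{lemma4.1}
Let $0<\delta<1$, and let $J$ be sufficiently large in terms of $\delta$, $d$ and $p$. Then for $|t|\le R^{1-\delta}$ one has
\[
E(t)=P_J(z)+O(R^{-d-p})\qquad\text{and}\qquad E(t)\ll R^{1-p}.
\]
\end{lemma}

\begin{proof}
Since $z$ has positive real part, we have
\[
\theta(t)=1+\frac1{\pi i}\int_{2-i\infty}^{2+i\infty}\Gamma(s)\zeta(ps)z^{-s}\dd s.
\]
We move the line of integration to $s=-\rho+iy$, where $\rho=J+\frac12$. The pole at $s=1/p$ contributes $v(t)$, that at $s=0$ contributes $2\zeta(0)=-1$, and those at $s=-1,\ldots,-J$ contribute $P_J(z)$. On the new line, Stirling's formula and the functional equation give
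\[
\Gamma(s)\zeta(ps)\ll(1+|y|)^{(p-1)\rho}e^{-\pi|y|/2}.
\]
Also $|z^{-s}|=|z|^\rho e^{y\arg w}$, and $\frac12\pi-|\arg w|\ge\cos(\arg w)=1/|w|$. The resulting exponential decay justifies the shift of contour, and shows that
\[
E(t)-P_J(z)\ll|z|^\rho\int_0^\infty(1+y)^{(p-1)\rho}e^{-y/|w|}\dd y\ll|w|\bigl(|w|/R\bigr)^{p\rho}.
\]
This is $O(R^{1-\delta p\rho})$, and the first assertion follows. The second is then immediate, because $|z|\ll R^{1-p}$.
\end{proof}

For larger $t$ we appeal to \S3.

\begin{lemma}\label{lemma4.2}
When $H\ge1$, one has
\begin{equation}\label{4.1}
\frac1H\int_{H\le|t|\le2H}|E(t)|^3\dd t\ll R^{1+\eps}\min\{H^{1/2},R\}.
\end{equation}
Moreover, when $T$ is permissible, one has
\begin{equation}\label{4.2}
\int_{|t|\ge1}|E(t)|^d|K(t)|\dd t\ll R^{d-\Lambda+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|E(-t)|=|E(t)|$, we may suppose that $H\le t\le2H$. The ranges $|x|\le1$ and $|x|>R\log R$ contribute $O(1)$ to the sum and the integral defining $E(t)$, even when absolute values are inserted. We cover the remaining positive $x$ by intervals $(X,2X]$, where $X$ runs over the powers of $2$ with $1\le X\le R\log R$. Put
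\[
b(x)=e^{-(x/R)^p},\qquad \beta_X=\frac t{2\pi}\Bigl(\frac XR\Bigr)^p\qquad\text{and}\qquad U_X=\frac H{2\pi}\Bigl(\frac XR\Bigr)^p.
\]
Then $e^{-zx^p}=b(x)e(-\beta_X(x/X)^p)$ and $U_X\le\beta_X\le2U_X$.

When $U_X<cX$, the derivative of $\beta_X(x/X)^p$ is monotonic and lies in $[0,\frac12]$. By \cite[Lemma 4.8]{Tit} and partial summation, the sum and the integral over $(X,2X]$ then differ by $O(1)$. When $U_X\ge cX$, this derivative is $\gg1$, and the integral is $O(1)$ by \cite[Lemma 4.2]{Tit}. Consequently, with $g_X$ defined as in (\ref{3.1}), we have
\begin{equation}\label{4.3}
E(t)\ll\log R+\sum_{X:\,U_X\ge cX}|g_X(\beta_X)|,
\end{equation}
and the sum has $O(\log R)$ terms.

The case $r=1$ of Lemma \ref{lemma3.1} now shows that the mean square of $E$ over $[H,2H]$ is $O(R^{1+\eps})$. Meanwhile, the case $m=2$ of (\ref{3.3}) shows that each term of the sum in (\ref{4.3}) is
\[
\ll U_X^{1/2}+XU_X^{-1/2}\ll U_X^{1/2}\ll H^{1/2}R^\eps.
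\]
Since also $E(t)\ll R$, we obtain (\ref{4.1}).

Suppose that $T$ is permissible, and put $Q=(1+H/T)\log R$. When $p$ is an integer, we have $U_X\le X^{p-1}HR^{1-p}\log R\le QX^{p-1}$. Hence in all cases Lemma \ref{lemma3.3} and (\ref{4.3}) yield
\[
\frac1H\int_H^{2H}|E(t)|^d\dd t\ll(1+H/T)^dR^{d-\Lambda+\eps}.
\]
We deduce (\ref{4.2}) by recalling (\ref{2.2}) and summing over $H=1,2,4,\ldots$, since the sum of $(1+H/T)^{-1}$ over these values is $O(\log R)$.
\end{proof}

\section{The expansion derived, for large $d$}
We first obtain the expansion for the smoothed count. In this form it serves for integral $p$ as well.

\begin{lemma}\label{lemma5.1}
When $T$ is permissible, one has $\langle N\rangle=\langle\cP\rangle+O(R^{d-L+\eps})$.
\end{lemma}

\begin{proof}
Let $\delta$ be small and positive. By (\ref{2.2}), for each fixed $\gamma$ with $0<\gamma\le d/p$ we have
\begin{equation}\label{5.1}
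\int_{|t|>R^{1-\delta}}|z|^{-\gamma}|K(t)|\dd t\ll R^{(p-1+\delta)\gamma}\le R^{d-L+\delta d}.
\end{equation}
Since $\theta^d\ll|z|^{-d/p}+|E|^d$, it follows from (\ref{4.2}) and (\ref{5.1}) that the range $|t|>R^{1-\delta}$ contributes $O(R^{d-L+\delta d})$ to $I[\theta^d]$.

When $|t|\le R^{1-\delta}$, Lemma \ref{lemma4.1} with a suitable $J\ge d$ gives
\[
\theta(t)^d=\sum_{l=0}^d\binom dl v(t)^{d-l}P_J(z)^l+O(1).
\]
The error term contributes $O(\log R)$. The sum is a finite linear combination of the monomials
\[
v(t)^{d-l}z^m=(2\Gamma(1+1/p))^{d-l}z^{-\gamma},\qquad\text{where}\qquad p\gamma=d-l-mp.
\]
Suppose first that $l+mp\ge L$. As $R^{-p}\le|z|\ll1$ in the present range, and $L<d$, we then have $|z|^{-\gamma}\ll|z|^{-(d-L)/p}\le R^{d-L}$. Such a monomial therefore contributes $O(R^{d-L}\log R)$.

If instead $l+mp<L$, then $m\le J$, so that the coefficient of the monomial is $\binom dlb_{l,m}$. Also $0<\gamma\le d/p$, and by (\ref{5.1}) we may extend the integration to the whole line at a cost of $O(R^{d-L+\delta d})$. The completed integral is evaluated in Lemma \ref{lemma2.2}. On comparing with (\ref{1.5}), we conclude that
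\[
\langle N\rangle=I[\theta^d]=\langle\cP\rangle+O(R^{d-L+\delta d}),
\]
and the lemma follows because $\delta$ is arbitrary.
\end{proof}

We can now prove Theorem \ref{theorem1.2}. Take $T=R^L$. If $p$ is an integer, then $p\ge\Lambda+1>2$, so $T$ is permissible in either case. We have $\langle\cP\rangle=\cP(R)+O(R^d/T)$. Thus (\ref{1.6}) follows on applying Lemma \ref{lemma5.1} with each of the two choices of $\phi$ in (\ref{2.1}).

When $\Lambda>p+1$, Lemma \ref{lemma2.1} gives $d/p\ge\Lambda^2/p>\Lambda$, whence $L=\Lambda>p+1$. The term with $l=m=1$ is then present in (\ref{1.5}), and it exceeds all later terms, and the error term, by a power of $R$. Since $b_{1,1}=-2\zeta(-p)$, its coefficient is that recorded in (\ref{1.7}). This completes the proof of Theorem \ref{theorem1.2}.

\section{The arithmetic term evaluated, for integral $p$}
In this section $p=k\ge3$ is an integer and $\Lambda>k$. Lemma \ref{lemma2.1} shows that $d>k^2$, so that $r=k-1$ occurs in (\ref{1.2}). The inequality $\Lambda_{k-1}(d)>k$ then gives
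\begin{equation}\label{6.1}
d>2k^2.
\end{equation}
The largest permissible $T$ corresponds to averaging $R^k$ over an interval of length about $R$. In order to remove this average, we need two terms of the asymptotic expansion of $A^*(n)$, the number of $\mathbf x\in\Z^d$ with $|x_1|^k+\ldots+|x_d|^k=n$. Write
\[
\mathfrak S_s(n)=\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^q\bigl(q^{-1}S(q,a)\bigr)^se(-an/q).
\]

\begin{lemma}\label{lemma6.1}
As $n\to\infty$, one has
\[
A^*(n)=\frac dkV_d\,\mathfrak S_d(n)n^{d/k-1}+\bigl(\mathfrak B(n)+o(1)\bigr)n^{(d-1)/k-1},
\]
where $\mathfrak B(n)=\sum_\alpha B_\alpha e(-\alpha n)$. Here $\alpha$ runs over the rational numbers in $[0,1)$, the coefficients $B_\alpha$ do not depend on $n$, and $\sum_\alpha|B_\alpha|<\infty$.
\end{lemma}

\begin{proof}
Let $A_s(n)$ count the representations of $n$ as a sum of $s$ positive $k$th powers. Put $P=n^{1/k}$ and $f(\alpha)=\sum_{1\le x\le P}e(\alpha x^k)$, and let $\mathfrak m$ be the set of $\alpha\in[0,1)$ such that $\|q\alpha\|>P^{1-k}/(2k)$ for $1\le q\le P$. We use the cases $J=0$ and $J=1$ of the theorems of Vaughan and Wooley \cite[Theorems 1.1 and 1.2]{VW}. These state that if $s\ge(J+1)(k+2)$ and
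\begin{equation}\label{6.2}
\int_{\mathfrak m}|f(\alpha)|^s\dd\alpha=o(P^{s-k-J}),
\end{equation}
then
\[
A_s(n)=\sum_{j=0}^J\mathfrak C_j(n)n^{(s-j)/k-1}+o(n^{(s-J)/k-1}).
\]
Here $\mathfrak C_0(n)=\Gamma(1+1/k)^s\Gamma(s/k)^{-1}\mathfrak S_s(n)$. The coefficient $\mathfrak C_1(n)$ is a constant multiple of $\mathfrak S_{s-1}(n)$ when $k$ is even, and of a modified singular series when $k$ is odd. All of these are absolutely convergent series of the shape required of $\mathfrak B(n)$ (see \cite[Lemma 10.2]{VW}).

Vinogradov's mean value theorem \cite{BDG,Woo} supplies the bounds
\[
\int_0^1|f(\alpha)|^{k(k+1)}\dd\alpha\ll P^{k^2+\eps}\qquad\text{and}\qquad\sup_{\alpha\in\mathfrak m}|f(\alpha)|\ll P^{1-1/(k(k-1))+\eps}
\]
(see \cite[Theorems 5 and 10]{Bou}). Thus (\ref{6.2}) holds whenever $s>k(k+1)+Jk(k-1)$. In view of (\ref{6.1}), we may take $(s,J)$ to be either $(d,1)$ or $(d-1,0)$. Also $d-2\ge k(k+1)$, so that for $s\le d-2$ we have
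\[
A_s(n)\le1+\int_0^1|f(\alpha)|^{d-2}\dd\alpha\ll P^{d-2-k+\eps}.
\]
The lemma follows on substituting these conclusions into the identity $A^*(n)=\sum_{s=1}^d2^s\binom dsA_s(n)$.
\end{proof}

Now take $\phi$ to be even, and put $x=R^k$ and $m=\lfloor x\rfloor$. Define
\[
W(y)=\mathbf 1_{y\le0}-\int_y^\infty\phi(u)\dd u\qquad\text{and}\qquad G(\alpha)=\sum_{n\in\Z}W\Bigl(\frac{n-x}R\Bigr)e(-\alpha n).
\]
The function $W$ is bounded and is supported in $[-1,1]$, whence $G(\alpha)\ll R$.

\begin{lemma}\label{lemma6.2}
One has $G(0)=\frac12-\{x\}+O(1/R)$. When $\alpha\notin\Z$, one has
\[
(1-e(\alpha))G(\alpha)=e(-\alpha m)+O\bigl(\min\{1,(R\|\alpha\|)^{-1}\}\bigr).
\]
\end{lemma}

\begin{proof}
We have $W(-y)=-W(y)$ for $y\ne0$, and $W(0)=\frac12$. Thus the sum of $W((n-m)/R)$ over $n$ is $\frac12$, and
\[
G(0)=\tfrac12-\sum_{n\in\Z}\int_{(n-x)/R}^{(n-m)/R}\phi(u)\dd u=\tfrac12-\{x\}+O(1/R).
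\]
Next, let $\phi_n$ be the integral of $\phi$ between $(n-x)/R$ and $(n+1-x)/R$. Then
\[
(1-e(\alpha))G(\alpha)=e(-\alpha m)-\sum_{n\in\Z}\phi_ne(-\alpha n).
\]
The $\phi_n$ are non-negative with sum $1$, and $\sum_n|\phi_{n+1}-\phi_n|\ll1/R$. The second assertion therefore follows by partial summation.
\end{proof}

We turn to the proof of Theorem \ref{theorem1.3}. Take $T=R^{k-1}$, which is permissible. We have $L>k$ by (\ref{6.1}), and $\cP(Y)=V_dY^d+O(Y^{d-k-1})$ for $Y\ge1$. Since $\phi$ is even, we have also $\langle Y^d\rangle=R^d(1+O(T^{-2}))$. As $2k-2>k$, Lemma \ref{lemma5.1} shows that $\langle N\rangle=V_dR^d+o(R^{d-k})$. But $R^k(1+u/T)=x+Ru$, and so
\[
\Delta(R)=N(R)-\langle N\rangle+o(R^{d-k})=\sum_{|n-x|\le R}A^*(n)W\Bigl(\frac{n-x}R\Bigr)+o(R^{d-k}).
\]
In this sum $n=R^k(1+O(R^{-2}))$. Hence Lemma \ref{lemma6.1} gives
\[
R^{k-d}\Delta(R)=\frac dkV_d\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^q\bigl(q^{-1}S(q,a)\bigr)^dG(a/q)+\sum_\alpha B_\alpha\frac{G(\alpha)}R+o(1).
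\]
The quotient $G(\alpha)/R$ is uniformly bounded, and by Lemma \ref{lemma6.2} it tends to zero for each fixed $\alpha$. Thus the last sum is $o(1)$ by dominated convergence. In the first sum we have $G(a/q)\ll q$ by Lemma \ref{lemma6.2}, and $q^{-1}S(q,a)\ll q^{-1/k}$ by \cite[Theorem 4.2]{Vau}. The terms with denominator $q$, both here and in (\ref{1.8}), therefore contribute $O(q^{2-d/k})$ in absolute value, and $d/k>6$. Another application of Lemma \ref{lemma6.2} and dominated convergence shows that the first sum is $\Xi(R^k)+o(1)$.

This proves the asymptotic formula. For $0\le\xi<1$, the mean value of $\Xi(n+\xi)$ over the positive integers $n$ is $\frac12-\xi$. The choices $\xi=0$ and $\xi=\frac34$ give the $\Omega_\pm$ assertion, and the proof of Theorem \ref{theorem1.3} is complete.

\section{Two auxiliary sums, for small $d$}
In this section and the next we assume that $\Lambda>1+\lambda$, where $\lambda=(d-1)/p$. Lemma \ref{lemma2.1} then shows that $\lambda<\frac16(d-2)$ and $\lambda<\sqrt d-1$. Consequently,
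\begin{equation}\label{7.1}
p>6\qquad\text{and}\qquad p>\sqrt d+1\ge\Lambda+1>\lambda+2.
\end{equation}
The terms $v^{d-1}E$ and $v^{d-2}E^2$ of the binomial expansion are now too large to be estimated by taking absolute values, so we examine the functions $D_1$ and $D_2$ defined in (\ref{2.3}). Write
\[
\Upsilon(Y;\mu)=\cD_x(Y^p-|x|^p)_+^\mu .
\]
The following formula is the one-dimensional computation that underlies Kr\"atzel's second main term (compare \cite{Kra88}).

\begin{lemma}\label{lemma7.1}
Let $\mu$ be fixed with $0<\mu\le p-1$. Then for $Y\ge1$ one has
\[
\Upsilon(Y;\mu)=2p^\mu\psi_\mu(Y)Y^{(p-1)\mu}+O(Y^{(p-1)\mu-1}).
\]
\end{lemma}

\begin{proof}
When $\chi$ is a fixed smooth function of compact support, $\gamma>0$ is fixed and $\xi\ge1$, one has
\begin{equation}\label{7.2}
\int_0^\infty y^\gamma\chi(y)e(\xi y)\dd y=\chi(0)\Gamma(1+\gamma)\frac{e((1+\gamma)/4)}{(2\pi\xi)^{1+\gamma}}+O(\xi^{-2-\gamma})
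\end{equation}
(see \cite[\S2.8]{Erd}). We apply this, with a smooth partition of unity, to $F(y)=(1-|y|^p)_+^\mu$. This function is smooth except at $0$ and $\pm1$. Near $\pm1$ it is the product of $(1\mp y)_+^\mu$ and a smooth function taking the value $p^\mu$ at $\pm1$. Near $0$ it is the sum of a finite linear combination of the powers $|y|^{jp}$ with $j\ge1$ and a function with more than $p+1$ continuous derivatives. The latter region thus contributes $O(\xi^{-1-p})$ to the Fourier transform. Since $p\ge1+\mu$, we deduce that
\[
\widehat F(\pm\xi)=2p^\mu\Gamma(1+\mu)(2\pi\xi)^{-1-\mu}\cos\bigl(2\pi\xi-\tfrac12\pi(1+\mu)\bigr)+O(\xi^{-2-\mu}).
\]
As $F$ is continuous and compactly supported, and the resulting series converges absolutely, Poisson summation gives $\Upsilon(Y;\mu)=2Y^{p\mu+1}\sum_{h\ge1}\widehat F(hY)$. The lemma follows on recalling (\ref{1.3}).
\end{proof}

Since $D_1(Y)=V_{d-1}\Upsilon(Y;\lambda)$ and $(p-1)\lambda=\kappa$, we obtain
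\begin{equation}\label{7.3}
D_1(Y)=2p^\lambda V_{d-1}\psi_\lambda(Y)Y^\kappa+O(Y^{\kappa-1}).
\end{equation}

\begin{lemma}\label{lemma7.2}
When $Y$ is large, one has $D_2(Y)\ll Y^{\kappa-1/p}$.
\end{lemma}

\begin{proof}
Put $\mu=(d-2)/p$ and $\nu=(p-1)\mu$. Then $\mu<p-1$ and $\nu=\kappa-1+1/p>1$. On writing $Z=Z(x)=(Y^p-|x|^p)_+^{1/p}$, we have $D_2(Y)=V_{d-2}\cD_x\Upsilon(Z;\mu)$. For $0\le Z\le Y$ one has
\[
\Upsilon(Z;\mu)=2p^\mu\psi_\mu(Z)Z^\nu+O(Y^{\nu-1}).
\]
This follows from Lemma \ref{lemma7.1} when $Z\ge1$, and it is trivial otherwise. Only $|x|\le Y$ contributes, and so (\ref{1.3}) gives
\begin{equation}\label{7.4}
D_2(Y)\ll Y^\nu+\sum_{h=1}^\infty h^{-1-\mu}\bigl|\cD_x\bigl(Z^\nu e(hZ)\bigr)\bigr|.
\end{equation}
We claim that
\begin{equation}\label{7.5}
\cD_x\bigl(Z^\nu e(hZ)\bigr)\ll Y^\nu\min\{Y,(hY)^{1/2}\log Y\}.
\end{equation}

The first bound here is trivial. For the second, by symmetry it is enough to consider $1\le x\le Y-1$, since the other non-negative $x$ contribute $O(Y^\nu)$. We divide this range into $O(\log Y)$ intervals. Each has length at most $X$, for some $X$ with $1\le X\le Y$, and on each either $x\le Y/2$ and $x\asymp X$, or else $x\ge Y/2$ and $Y-x\asymp X$. The weight $Z^\nu$ is monotonic and at most $Y^\nu$. By partial summation, it therefore suffices to show that the sum and the integral of $e(hZ)$, over any subinterval of one of these intervals, differ by $O((hY)^{1/2})$. We have
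\[
Z'=-(x/Z)^{p-1}\qquad\text{and}\qquad Z''=-(p-1)Y^px^{p-2}Z^{1-2p}.
\]
When $h|Z''|\asymp\rho$, both the sum and the integral are $O(X\rho^{1/2}+\rho^{-1/2})$, by (\ref{3.3}) and \cite[Lemma 4.4]{Tit}.

On an interval of the first kind $Z\asymp Y$, so that $h|Z''|\asymp\rho$ and $h|Z'|\asymp X\rho$, where $\rho=hX^{p-2}Y^{1-p}$. If $h|Z'|\le\frac12$ throughout, then the sum and the integral differ by $O(1)$, by \cite[Lemma 4.8]{Tit}. Otherwise $1\ll X\rho\ll h$, and both are $O((hX)^{1/2})$.

On an interval of the second kind $Z\asymp Z_0$, where $Z_0=Y^{1-1/p}X^{1/p}$, and we may take $\rho=hZ_0X^{-2}$. Since $X\le Z_0\le Y$, we have
\[
X\rho^{1/2}+\rho^{-1/2}=(hZ_0)^{1/2}+X(hZ_0)^{-1/2}\ll(hY)^{1/2}.
\]

This confirms (\ref{7.5}). On substituting into (\ref{7.4}) and splitting the sum at $h=Y$, we find that
\[
D_2(Y)\ll Y^{\nu+\eps}(Y^{1/2}+Y^{1-\mu})=Y^{\kappa+\eps}\bigl(Y^{1/p-1/2}+Y^{-(d-3)/p}\bigr).
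\]
The lemma follows, since $p>6$ and $d\ge6$.
\end{proof}

\section{Assembling the contributions, for small $d$}
Take $T=R^\Lambda$, which is permissible by (\ref{7.1}). We first dispose of the remaining terms of the binomial expansion.

\begin{lemma}\label{lemma8.1}
One has
\[
\int_\R\bigl(|v(t)|^{d-3}|E(t)|^3+|E(t)|^d\bigr)|K(t)|\dd t\ll R^{\kappa-1/p+\eps}+R^{d-\Lambda+\eps}.
\]
\end{lemma}

\begin{proof}
Since $p>6$, we may fix $\delta>0$ with $\delta d\le\frac12-3/p$. When $|t|\le R^{1-\delta}$, we have $v(t)\ll R$, and $E(t)\ll R^{1-p}$ by Lemma \ref{lemma4.1}. This range therefore contributes $O(R^{d-3p}\log R)$, which is acceptable by (\ref{7.1}). In the remaining range, the term $|E|^d$ is covered by (\ref{4.2}).

By (\ref{2.2}) and (\ref{4.1}), the contribution of the other term from $H\le|t|\le2H$ is $O(R^\eps\Theta(H))$, where
\[
\Theta(H)=R^{d-2}H^{-(d-3)/p}\min\{H^{1/2},R\}.
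\]
This function is monotonic for $H\le R^2$, and it decays like a power of $H$ thereafter. Hence its sum over $H=2^jR^{1-\delta}$ $(j\ge0)$ is
\[
\ll\bigl(\Theta(R^{1-\delta})+\Theta(R^2)\bigr)\log R\ll\bigl(R^{\kappa-1/2+2/p+\delta d}+R^{\kappa-(d-5)/p}\bigr)\log R.
\]
Both exponents are at most $\kappa-1/p$, and the lemma follows.
\end{proof}

It remains to complete the proof of Theorem \ref{theorem1.1}. The binomial theorem gives
\[
\theta^d=v^d+dv^{d-1}E+\binom d2v^{d-2}E^2+O\bigl(|v|^{d-3}|E|^3+|E|^d\bigr).
\]
By Lemmata \ref{lemma2.2}, \ref{lemma7.2} and \ref{lemma8.1}, together with (\ref{7.3}), we thus have
\[
\langle N\rangle=V_d\langle Y^d\rangle+2dp^\lambda V_{d-1}\langle\psi_\lambda(Y)Y^\kappa\rangle+O\bigl(R^{\kappa-1/p+\eps}+R^{d-\Lambda+\eps}\bigr).
\]
In these averages $Y=R+O(R^{1-\Lambda})$, and $\Lambda\ge\frac53$. Hence $Y^d=R^d+O(R^{d-\Lambda})$ and $Y^\kappa=R^\kappa+O(R^{\kappa-1})$. Since $2/p<\min\{1,\lambda\}$, it follows from (\ref{1.3}) that
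\[
\psi_\lambda(Y)-\psi_\lambda(R)\ll\sum_{h=1}^\infty h^{-1-\lambda}(h|Y-R|)^{2/p}\ll R^{-1/p}.
\]
We may therefore replace $Y$ by $R$ in both averages. The asymptotic formula of Theorem \ref{theorem1.1} follows on making the two choices of $\phi$ in (\ref{2.1}). Finally, we have $d-\Lambda<d-1-\lambda=\kappa$, so the error term is $o(R^\kappa)$. The continuous periodic function $\psi_\lambda$ has mean zero and does not vanish identically, and this gives the last assertion of the theorem.

\section{The intermediate dimensions}
We finish with Theorem \ref{theorem1.4}. Integration by parts gives
\[
\theta(t)^d-v(t)^d=w\int_0^\infty\Delta(Ry^{1/p})e^{-wy}\dd y.
\]
The hypothesis of the theorem implies that $\Delta(Y)\ll1+Y^{d-\omega}$ for all $Y\ge0$. The right hand side is therefore $O(|w|R^{d-\omega})$. On taking $t=R^\tau$ and extracting $d$th roots, we obtain
\[
\theta(R^\tau)\ll R^{1-\tau/p}+R^{1-(\omega-\tau)/d}.
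\]
When $\tau=\frac23\omega$, one has $(\omega-\tau)/d=\tau/(2d)=B/\tau^2$. Since $p\le2d$, the second term dominates, and Theorem \ref{theorem1.4} follows.

To illustrate, suppose that $k\ge3$ is an integer, that $p=k$, and that $d=k^2-k+1$. The secondary terms in Theorems \ref{theorem1.1} and \ref{theorem1.3} then have the same order $R^{d-k}$. The expected bound $\Delta(R)\ll R^{d-k}$ would imply that $\theta(R^{2k/3})\ll R^{1-1/(3k)}$. This is a saving of order $1/k$ in the exponent of a Weyl sum of degree $k$, where Vinogradov's method gives a saving of order $1/k^2$.

\begin{thebibliography}{99}

\bibitem{BY} C. Bellotti and A. Yang, \emph{On the generalised Dirichlet divisor problem}, arXiv:2303.05028.

\bibitem{BG} V. Bentkus and F. G\"otze, \emph{Lattice points in multidimensional bodies}, Forum Math. \textbf{13} (2001), 149--225.

\bibitem{Bou} J. Bourgain, \emph{On the Vinogradov mean value}, Proc. Steklov Inst. Math. \textbf{296} (2017), 30--40.

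\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem{Erd} A. Erd\'elyi, \emph{Asymptotic expansions}, Dover, New York, 1956.

\bibitem{Guo} J. Guo, \emph{A note on lattice points in certain finite type domains in $\R^d$}, arXiv:1512.05042.

\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021), 1983--1998; arXiv:1912.09798.

\bibitem{HB} D. R. Heath-Brown, \emph{A new $k$th derivative estimate for exponential sums via Vinogradov's mean value}, Proc. Steklov Inst. Math. \textbf{296} (2017), 88--103; arXiv:1601.04493.

\bibitem{HK} S. Hoeppner and E. Kr\"atzel, \emph{The number of lattice points inside and on the surface $|t_1|^k+|t_2|^k+\ldots+|t_n|^k=x$}, Math. Nachr. \textbf{163} (1993), 257--268.

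\bibitem{IKKN} A. Ivi\'c, E. Kr\"atzel, M. K\"uhleitner and W. G. Nowak, \emph{Lattice points in large regions and related arithmetic functions: recent developments in a very classic topic}, arXiv:math/0410522.

\bibitem{Kra73} E. Kr\"atzel, \emph{Mittlere Darstellungen nat\"urlicher Zahlen als Summe von $n$ $k$-ten Potenzen}, Czechoslovak Math. J. \textbf{23} (1973), 57--73.

\bibitem{Kra88} E. Kr\"atzel, \emph{Lattice points}, Kluwer, Dordrecht, 1988.

\bibitem{Kra99} E. Kr\"atzel, \emph{Lattice points in super spheres}, Comment. Math. Univ. Carolin. \textbf{40} (1999), 373--391.

\bibitem{Mul} W. M\"uller, \emph{Lattice points in bodies with algebraic boundary}, Acta Arith. \textbf{108} (2003), 9--24.

\bibitem{Ran} B. Randol, \emph{A lattice-point problem. I, II}, Trans. Amer. Math. Soc. \textbf{121} (1966), 257--268; \textbf{125} (1966), 101--113.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd edition, revised by D. R. Heath-Brown, Oxford University Press, 1986.

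\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, 2nd edition, Cambridge University Press, 1997.

\bibitem{VW} R. C. Vaughan and T. D. Wooley, \emph{The asymptotic formula in Waring's problem: higher order expansions}, J. Reine Angew. Math. \textbf{742} (2018), 17--46.

\bibitem{Woo} T. D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\end{thebibliography}
\end{document}
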